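\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[unicode,pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\G{\mathbb G}
\def\cO{\mathcal{O}}
\def\oF{\overline{\mathbb F}}

\begin{document}

\title{Artin vanishing for Stein spaces without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benoist's vanishing theorem for the $\Gal(\C/\R)$-equivariant cohomology of a Stein space relative to its real points and to a holomorphically convex compact set. The non-equivariant case is proved along the way, by an induction based on the Milnor fibration. We also simplify the proofs of his two theorems on Runge pairs of Riemann surfaces.
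\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Vanishing above the dimension}

The cohomology of a Stein space $S$ of dimension $n$ is concentrated in degrees $\leq n$. For constant coefficients, this is due to Andreotti and Frankel \cite{AF} in the smooth case and to Hamm \cite{Hamm} in general. It remains true for \textit{weakly constructible} sheaves, meaning sheaves of abelian groups that are locally constant along the strata of an analytic stratification (see \cite[Theorem~10.3.8]{KS} and \cite[Corollary 6.1.2]{Schurmann}). All these proofs use Morse theory.

Relative versions involve holomorphic convexity. A compact set $K\subset S$ is \textit{$\cO(S)$-convex} if for every $x\notin K$, some $g\in\cO(S)$ satisfies $g(x)=1$ and $|g|<1$ on~$K$. An open set is \textit{Runge} if it is an increasing union of interiors of such compact sets. The homology of a Runge pair $(S,U)$ vanishes in degrees $>n$, by work of Andreotti--Narasimhan \cite{AN} and Col\c{t}oiu--Mihalache \cite{CM}.

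In \cite{Benoist}, Benoist established three theorems on relative cohomology. Our main purpose is to simplify the proof of the equivariant one (Theorem \ref{thC} below). We reprove the other two as well. All three are obtained in their original generality, and no result of \cite{Benoist} is used.

\subsection{Runge pairs of Riemann surfaces}

Col\c{t}oiu (for $n=1$) and Scholze asked whether $H^{n+1}(S,U,\Z)$ vanishes for all Runge pairs of Stein manifolds of dimension~$n$ (see \cite[Question 0.1]{Benoist}). The answer for $n=1$ involves the genus. A connected orientable surface has \textit{finite genus} exactly when it is an open subset of a compact orientable surface \cite[Theorem 3]{Richards}. The next two statements are \cite[Theorems~0.2 and~0.3]{Benoist}.

\begin{thm}[Corollary \ref{corfinite}]
\label{thA}
If $U$ is Runge in a connected noncompact Riemann surface $S$ of finite genus, then $H^k(S,U,A)=0$ for all abelian groups $A$ and all $k\geq 2$.
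\end{thm}

\begin{thm}[Theorem \ref{thinfinite}]
\label{thB}
Some connected noncompact Riemann surface $S$ contains a Runge open set $U$ with $H^2(S,U,\Z)\neq 0$.
\end{thm}

For Theorem \ref{thA}, we keep Benoist's idea of using duality to reach a quotient of groups of locally constant functions. A compactness argument then takes the place of N\"obeling's theorem.

For Theorem \ref{thB}, we keep his idea of making a homology class infinitely divisible modulo $H_1(U,\Z)$. He builds $U$ one curve at a time with the Meeks--Patrusky theorem, and concludes with a theorem of Stein on $\mathrm{Ext}$ groups. Our $U$ is the image of an explicit infinite product of Dehn twists, and we write down a class on $U$ that does not extend to $S$.

\subsection{Stein spaces with a real structure}

Write $G=\Gal(\C/\R)=\{1,\sigma\}$. A Stein space $S$ is \textit{$G$-equivariant} if it carries an antiholomorphic involution $\sigma$. We denote by $S^G$ its fixed locus and by $H^k_G$ equivariant sheaf cohomology \cite[\S 5.2]{Tohoku}. The following is \cite[Theorem 0.5]{Benoist}. Its algebraic forerunner is due to Scheiderer \cite[\S 18]{Scheiderer}.

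\begin{thm}[Theorem \ref{thmain}]
\label{thC}
Consider an $n$-dimensional $G$-equivariant Stein space $S$, a $G$-equivariant weakly constructible sheaf $\F$ on $S$, and a compact set $K\subset S$ that is $G$-invariant and $\cO(S)$-convex. For all $k>n$, one has
$$H^k_G(S,S^G\cup K,\F)=0.$$
\end{thm}

The only earlier proof we know is that of \cite{Benoist}. It starts from a vanishing theorem of stratified Morse theory \cite[Theorem~3.64]{MS}, applied to plurisubharmonic exhaustions. It treats $S^G$ by means of Narasimhan's embedding theorem and a polynomial convexity theorem of Smirnov and Chirka \cite{SC}. It then passes to equivariant cohomology by a periodicity argument and a bound on the covering dimension of $S/G$. We replace all of this by two observations.

First, a nonzero cohomology class on a pair of $\cO(S)$-convex compact sets survives on a minimal such pair. It then comes from a small cap around a peak point. The cap maps to a strip in $\C$ with fibers of smaller dimension, and induction shows that it has no cohomology in degrees $>n$ (Proposition \ref{proppair}).

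Second, the complement of $S^G\cup K$ is a union of sets $\{|\im f|>1\}$, with $f$ holomorphic and $f\circ\sigma=\bar f$. Each of them consists of two disjoint halves swapped by $\sigma$, so its equivariant cohomology is the ordinary cohomology of one half (Proposition \ref{propquot}).

Apart from basic facts on sheaves and Stein spaces, the only input is the existence of the Milnor--L\^e fibration (Theorem \ref{thML}). This classical consequence of Thom's isotopy lemma gives no information on the cohomology of the fibers. In particular, we assume no case of Artin vanishing.

Several ingredients have precedents. Induction on the dimension through a fibration is Artin's method \cite[XIV]{SGA4}; see \cite{Nori, Esnault} for topological versions on affine varieties. Local Milnor fibers also appear, as complex links, in the Morse-theoretic proofs \cite{Schurmann, MS}. Minimal carriers of a cohomology class are an old device of \v{C}ech theory (Wallace's ``floors''). Lemma \ref{lemreal} is an elementary substitute for \cite{SC}. The use of convex compact sets, the descent to $S/G$ and the final Mittag-Leffler argument are already in \cite{Benoist}.

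\section{Cohomology of Runge pairs in dimension one}

This section contains the proofs of Theorems \ref{thA} (\S\ref{parfinite}) and \ref{thB} (\S\ref{parinfinite}), and is independent of the next one. Homology is singular and cohomology is sheaf cohomology, with coefficients in $\Z$ unless others are shown. We use the theorem of Behnke and Stein \cite{BS} in the following form: a connected noncompact Riemann surface $S$ is Stein, and an open set $U\subset S$ is Runge if and only if $H_1(U)\to H_1(S)$ is injective.

\subsection{The finite genus case}
\label{parfinite}

Recall that subgroups and extensions of free abelian groups are free.

\begin{lem}
\label{lemcoker}
For compact metrizable spaces $Y\subset X$, the restriction map $H^0(X)\to H^0(Y)$ has free cokernel.
\end{lem}

\begin{proof}
Let $R\subset Y\times Y$ be the compact set of pairs $(y,y')$ such that $v(y)=v(y')$ for all $v\in H^0(X)$. Define $d:H^0(Y)\to H^0(R)$ by $du(y,y')=u(y)-u(y')$. This map kills the image of $H^0(X)$. Conversely, suppose that $du=0$. The compact set $\{u(y)\neq u(y')\}$ is covered by the open sets $\{v(y)\neq v(y')\}$, hence by finitely many of them, associated with $v_1,\dots,v_r\in H^0(X)$. Then $u=\varphi(v_1,\dots,v_r)|_Y$ for some map $\varphi:\Z^r\to\Z$, so $u$ extends to $X$. Our cokernel therefore embeds in $H^0(R)$.

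The group $H^0(R)$ is free, by a standard argument going back to Specker. Indeed, $R$ has countably many clopen subsets. Let $M_j$ be the group of functions that are constant on each part of the finite partition generated by the first $j$ of them. Then $H^0(R)=\bigcup_jM_j$, the groups $M_j$ are free of finite rank, and $M_j$ is a direct summand of $M_{j+1}$.
\end{proof}

\begin{thm}
\label{thfree}
If $U\subset S$ are open subsets of a compact orientable surface $\Sigma$, then $H_1(S,U)$ is free.
\end{thm}

\begin{proof}
Put $X:=\Sigma\setminus U$ and $Y:=\Sigma\setminus S$. Duality \cite[Theorem 6.2.17]{Spanier} gives $H_1(S,U)\simeq H^1(X,Y)$ and $H_1(\Sigma,U)\simeq H^1(X)$. By Lemma \ref{lemcoker} and the exact sequence
$$H^0(X)\to H^0(Y)\to H^1(X,Y)\to H^1(X),$$
it is enough to see that $H^1(X)$ is free. This group is torsion-free because the maps $H^0(X)\to H^0(X,\Z/m)$ are onto. The morphism $H^1(X)\simeq H_1(\Sigma,U)\to H_0(U)$ has free image. Its kernel is a torsion-free quotient of the finitely generated group $H_1(\Sigma)$, so is free as well.
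\end{proof}

\begin{cor}
\label{corfinite}
If $U$ is Runge in a connected noncompact Riemann surface $S$ of finite genus, then $H^k(S,U,A)=0$ for all abelian groups $A$ and all $k\geq 2$.
\end{cor}

\begin{proof}
Neither $S$ nor $U$ has homology in degrees $\geq 2$, and $H_1(U)\to H_1(S)$ is injective. Hence $H_k(S,U)=0$ for $k\geq 2$. Since $H_1(S,U)$ is free by Theorem \ref{thfree}, the universal coefficient theorem concludes.
\end{proof}

\subsection{An infinite product of Dehn twists}
\label{parinfinite}

The counterexample lives on a chain of annuli.

\begin{thm}
\label{thinfinite}
Some connected noncompact Riemann surface $S$ contains a Runge open set $U$ with $H^2(S,U,\Z)\neq 0$.
\end{thm}

\begin{proof}
For $j\geq 0$, let $A_j$ be a copy of the annulus $\{z\in\C/6\Z\mid |\im z|<1\}$, with core circle $c_j=\R/6\Z$. Glue the square $\{|\re z-3|<1\}$ of $A_j$ to the square $\{|\re z|<1\}$ of $A_{j+1}$ by $z\mapsto i(z-3)$. The result is a connected noncompact Riemann surface $S$. By Mayer--Vietoris, the $c_j$ form a basis of $H_1(S)$.

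Choose a smooth function $\chi:\R\to\R$ equal to $0$ on $(-\infty,-\frac12]$ and to $-18$ on $[\frac12,\infty)$. For $j\geq 1$, let $\tau_j$ be the diffeomorphism of $S$ given by $z\mapsto z+\chi(\im z)$ on $A_j$ and by the identity elsewhere. It is a triple Dehn twist along $c_j$. As $c_{j-1}$ crosses $A_j$ once, upwards, we have in $H_1(S)$
\begin{equation}
\label{twist}
\tau_j(c_j)=c_j\quad\textrm{and}\quad\tau_j(c_{j-1})=c_{j-1}-3c_j.
\end{equation}

Set $\Phi_j:=\tau_1\circ\dots\circ\tau_j$, with $\Phi_0=\mathrm{Id}$. On $A_0\cup\dots\cup A_j$, the maps $\Phi_m$ with $m>j$ all coincide. Their limit is thus a diffeomorphism $\Phi$ from $S$ onto an open set $U\subset S$. On any given cycle, $\Phi$ agrees with a diffeomorphism of $S$. So $H_1(U)\to H_1(S)$ is injective, and $U$ is Runge.

Put $\mu_j:=\Phi_j(c_j)\in H_1(S)$. By (\ref{twist}), we have $\mu_{j+1}=\Phi_j(c_{j+1})$ and
\begin{equation}
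\label{relation}
\Phi(c_j)=\Phi_j(\tau_{j+1}(c_j))=\mu_j-3\mu_{j+1}\quad\textrm{in }H_1(S).
\end{equation}
The curves $\Phi(c_j)$ form a basis of $H_1(U)$. Let $\eta\in H^1(U)$ take the value $1$ on each of them. If $\eta$ extended to $\xi\in H^1(S)$, the integers $x_j:=\xi(\mu_j)$ would satisfy $x_j-3x_{j+1}=1$, that is,
$$2x_j+1=3(2x_{j+1}+1).$$
The odd integer $2x_0+1$ would then be divisible by every power of $3$, which is absurd. Hence $\eta$ has nonzero image in $H^2(S,U)$.
\end{proof}

\begin{rems}
(i) Since $\mu_j\in c_j+\sum_{l<j}\Z c_l$, the $\mu_j$ form a basis of $H_1(S)$. So (\ref{relation}) shows that $H_1(S,U)\simeq\Z[\frac13]$. Unlike the open set constructed in \cite{Benoist}, ours is connected.

(ii) As observed in \cite[Corollary 0.4]{Benoist}, taking products with $(\C^*)^{n-1}$ yields Runge pairs of dimension $n$ with nonzero $H^{n+1}$, for every $n\geq 1$.
\end{rems}

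\section{Vanishing on \texorpdfstring{$G$}{G}-equivariant Stein spaces}

We now prove Theorem \ref{thC}. Complex spaces are Hausdorff and second-countable. We take them reduced, since passing to the reduction preserves the hypotheses and does not affect the conclusion.

When $S$ is understood, a \textit{convex} set is an $\cO(S)$-convex compact subset of $S$, possibly empty. Intersections of convex sets are convex. If $B$ is convex and $f\in\cO(S)$, then so are the sets $B\cap f^{-1}(t)$ and $B\cap\{\re f\leq c\}$ (for the latter, use $e^f$).

For compact sets $A\subset B$, one has $H^k(B,A,\F)=H^k_c(B\setminus A,\F)$. We use proper base change freely. We also use that cohomology turns filtered intersections of compact sets into direct limits, and that $H^k_c$ turns increasing unions of open sets into direct limits (see \cite[II, \S 14]{Bredon}).

\subsection{Pairs of \texorpdfstring{$\cO(S)$}{O(S)}-convex compact sets}

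No group acts in this paragraph. Here is the form of the fibration theorem that we need (\cite[Theorem 1.1]{Le}; for the stratified formulation, see also \cite[\S 5.1]{LNS} and \cite[\S 4]{MS}).

\begin{thm}[Milnor, L\^e]
\label{thML}
Let $V$ be a closed analytic subset of an open ball of $\C^m$ centered at a point $x\in V$, endowed with an analytic stratification. Let $f\in\cO(V)$ vanish at $x$. Let $N$ be the intersection of $V$ with a small enough closed ball centered at $x$. Then, over a small enough punctured disc $D^*$ around $0\in\C$, the map $f|_N$ is a locally trivial fibration, with possibly empty fibers, whose local trivializations preserve the strata.
\end{thm}

Suppose that a sheaf $\F$ on $V$ is locally constant on the strata. In a trivialization $N_t\times\Delta$ over a disc $\Delta\subset D^*$, it is constant on each slice $\{y\}\times\Delta$, hence is a pull-back from $N_t$ \cite[Proposition 2.7.8]{KS}. Therefore
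\begin{equation}
\label{locconst}
\textrm{the sheaves }\RR^q(f|_N)_*\F\textrm{ are locally constant on }D^*.
\end{equation}

We will apply this at a peak point, obtained by the usual farthest point trick.

\begin{lem}
\label{lempeak}
Let $A\subsetneq B$ be convex sets in a Stein space $S$. There are $x\in B\setminus A$ and $f\in\cO(S)$ with $f(x)=0$ and $\re f<0$ on $B\setminus\{x\}$.
\end{lem}

\begin{proof}
Global holomorphic functions separate the points of $S$ and provide local embeddings. By compactness, some holomorphic map $g:S\to\C^r$ is injective on $B$. Pick $y\in B\setminus A$ and $h\in\cO(S)$ with $|h(y)|>1$ and $|h|\leq 1$ on $A$. Adding a high power of $h$ to the components of $g$, we arrange that $\|g\|<\|g(y)\|$ on $A$. Let $x$ maximize $\|g\|$ on $B$, so that $x\notin A$. The Hermitian product $f:=\langle g-g(x),g(x)\rangle$ has the required property, because
\[
2\re f=\|g\|^2-\|g(x)\|^2-\|g-g(x)\|^2.\qedhere
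\]
\end{proof}

\begin{prop}
\label{proppair}
Let $\F$ be a weakly constructible sheaf on a Stein space $S$ of dimension $\leq n$. For all convex sets $A\subset B$ and all $k>n$, one has $H^k(B,A,\F)=0$.
\end{prop}

\begin{proof}
We argue by induction on $n$. If $n=0$, then $B$ is finite and the result is clear. Let $k>n\geq 1$, and suppose that $\alpha\in H^k(B,A,\F)$ is nonzero. Consider the convex sets between $A$ and $B$ on which $\alpha$ does not vanish. The intersection of a chain of such sets is again one, by continuity of cohomology. By Zorn's lemma, we may assume that $B$ is minimal among them. Clearly $B\neq A$, so Lemma \ref{lempeak} provides $x$ and $f$.

Identify a neighborhood $V$ of $x$ with a closed analytic subset of a ball centered at $x$. Take it so small that it only meets irreducible components of $S$ that contain $x$. For $t\neq 0$, the fiber $V_t:=V\cap f^{-1}(t)$ is then a Stein space of dimension $\leq n-1$. Choose $N$ and $D^*$ as in Theorem \ref{thML}, so that (\ref{locconst}) holds.

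The compact sets $B\cap\{\re f\geq-\varepsilon\}$ shrink to $\{x\}$ as $\varepsilon\to0$. Hence, for $0<\varepsilon\ll\delta\ll1$, the strip
$$P:=\{t\in\C\mid -\varepsilon<\re t<0,\ |\im t|\leq\delta\}$$
lies in $D^*$, and the cap $W:=B\cap\{-\varepsilon<\re f<0\}$ lies in $N\cap f^{-1}(P)$ and does not meet $A$. The set $B':=B\cap\{\re f\leq-\varepsilon\}$ is convex, contains $A$, and has complement $W\cup\{x\}$ in $B$. By minimality, $\alpha$ vanishes on $B'$, so it comes from $H^k_c(W\cup\{x\},\F)$. As $k>0$, it comes from $H^k_c(W,\F)$. We reach a contradiction by proving that this group is zero.

Since $W=B\cap f^{-1}(P)$, the map $f|_W:W\to P$ is proper. The stalk of $\G^q:=\RR^q(f|_W)_*\F$ at $t\in P$ is $H^q(B_t,\F)$, where $B_t:=B\cap f^{-1}(t)$. Both $B_t$ and $N_t:=N\cap f^{-1}(t)$ are $\cO(V_t)$-convex, the first because it is $\cO(S)$-convex and the second because it is cut out by a ball. The induction hypothesis on $V_t$ gives
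$$H^q(B_t,\F)=0\ \textrm{ for }q\geq n,\qquad H^n(N_t,B_t,\F)=0.$$
By the first equality, $\G^q=0$ for $q\geq n$. By the second, $\G^{n-1}$ is a quotient of the restriction of $\RR^{n-1}(f|_N)_*\F$ to $P$. This restriction is a constant sheaf $M$, by (\ref{locconst}) and because $P$ is contractible.

As $P$ is locally closed in $\R^2$, the functors $H^p_c(P,-)$ vanish for $p>2$, and $H^2_c(P,-)$ is right exact. Moreover $P\simeq\R\times[-\delta,\delta]$, so $H^2_c(P,M)=H^1([-\delta,\delta],M)=0$. Hence $H^2_c(P,\G^{n-1})=0$. In the Leray spectral sequence
$$E_2^{p,q}=H^p_c(P,\G^q)\implies H^{p+q}_c(W,\F),$$
all the terms with $p+q>n$ are therefore zero, and $H^k_c(W,\F)=0$.
\end{proof}

\subsection{Cutting down to the fixed locus}
\label{parcut}

From now on, $S$ is a $G$-equivariant Stein space of dimension $n$, and $\F$ is a $G$-equivariant weakly constructible sheaf on $S$. The action of $G$ on $S\setminus S^G$ is free, so $\F$ descends to a sheaf $\oF$ on $(S\setminus S^G)/G$.

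\begin{lem}
\label{lemreal}
Let $K$ be a $G$-invariant convex set. There is a sequence $(f_j)_{j\geq1}$ in $\cO(S)$ with $f_j\circ\sigma=\bar f_j$ such that $S^G\cup K=\bigcap_j\{|\im f_j|\leq1\}$.
\end{lem}

\begin{proof}
Let $x\notin S^G\cup K$. Choose $g,h\in\cO(S)$ with $g(x)=1$ and $|g|<1$ on $K$, and with $h(x)=2i$ and $h(\sigma(x))=0$. For $m$ large, $u:=g^mh$ satisfies $|u|\leq\frac12$ on $K$. The holomorphic function $f:=u+\overline{u\circ\sigma}$ satisfies $f\circ\sigma=\bar f$. It is real on $S^G$, bounded by $1$ on $K$, and equal to $2i$ at $x$. So $\{|\im f|>1\}$ is an open neighborhood of $x$ that avoids $S^G\cup K$. Countably many such sets cover $S\setminus(S^G\cup K)$.
\end{proof}

\begin{prop}
\label{propquot}
Let $K\subset B$ be $G$-invariant convex sets, and put $Z:=B\setminus(S^G\cup K)$. Then $H^k_c(Z/G,\oF)=0$ for $k>n$.
\end{prop}

\begin{proof}
Take $(f_j)$ as in Lemma \ref{lemreal}. Define $G$-invariant convex sets by $B_0:=B$ and $B_j:=B_{j-1}\cap\{|\im f_j|\leq1\}$. Then $Z$ is the increasing union of its open subsets $Z_j:=B\setminus B_j$, and $Z_0=\varnothing$. The layer $Z_j\setminus Z_{j-1}$ is the topological disjoint union of $W_j:=B_{j-1}\cap\{\im f_j>1\}$ and $\sigma(W_j)$. Its quotient by $G$ is thus $W_j$, and for $k>n$,
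$$H^k_c((Z_j\setminus Z_{j-1})/G,\oF)=H^k_c(W_j,\F)=H^k(B_{j-1},B_{j-1}\cap\{\im f_j\leq1\},\F)=0$$
by Proposition \ref{proppair}. The exact sequences of compactly supported cohomology give $H^k_c(Z_j/G,\oF)=0$, by induction on $j$. It remains to take the direct limit.
\end{proof}

\subsection{The equivariant theorem}

We keep the notation of \S\ref{parcut}.

\begin{thm}
\label{thmain}
For every $G$-invariant convex set $K$ and every $k>n$, one has $H^k_G(S,S^G\cup K,\F)=0$.
\end{thm}

\begin{proof}
Let $\E$ be the extension by zero to $S/G$ of the restriction of $\oF$ to the open set $(S\setminus(S^G\cup K))/G$. As $G$ acts freely outside $S^G\cup K$, the first spectral sequence of \cite[Th\'eor\`eme 5.2.1]{Tohoku} identifies $H^k_G(S,S^G\cup K,\F)$ with $H^k(S/G,\E)$.

The holomorphic hull of a $G$-invariant compact set is $G$-invariant and convex. We can therefore exhaust $S$ by $G$-invariant convex sets $K=K_0\subset K_1\subset\cdots$, each in the interior of the next. Proposition \ref{propquot}, applied to $K_{j-1}\subset K_j$, says that
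$$H^k(K_j/G,K_{j-1}/G,\E)=0\quad\textrm{for }k>n.$$
So the restriction $H^k(K_j/G,\E)\to H^k(K_{j-1}/G,\E)$ is injective for $k>n$ and surjective for $k\geq n$. As $\E$ is zero on $K_0/G$, injectivity gives $H^k(K_j/G,\E)=0$ for all $j$ and all $k>n$. Surjectivity gives the Mittag-Leffler condition in degree $k-1$. By \cite[Proposition 2.7.1]{KS}, we conclude that
\[
H^k(S/G,\E)=\varprojlim_jH^k(K_j/G,\E)=0\quad\textrm{for }k>n.\qedhere
\]
\end{proof}

\end{document}
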